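\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\interior}{\operatorname{int}}

\title{Finding the Shortest Representative Segment in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A line segment is a compact summary of the position, direction and extent of a group of points. For a radius $r$, a segment is \emph{representative} of a set $P$ of $n$ points if no point of $P$ is farther than $r$ from it. Van Beusekom et al.\ compute a shortest such segment in $O(n\log h+h\log^3h)$ time, where $h$ is the size of the convex hull, and ask whether $O(n\log h)$ is possible. We show that it is: once the hull is known, $O(h)$ time suffices. The same algorithm finds a shortest segment that stabs $n$ disks of arbitrary radii in $O(n\log n)$ time. We also solve the segment center problem, in which the length is given and the radius is minimized, in $O(n\log h)$ expected time.
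\end{abstract}

\section{Introduction}

Many groups of points, such as a herd on the move, are stretched in one direction. A single center point loses this information, while the convex hull can be as complex as the group itself. A line segment lies between these extremes. Its quality depends on two competing quantities: its length, and its distance to the farthest point.

Fixing either quantity gives an optimization problem on a set $P$ of $n$ points in the plane. Given a radius $r>0$, van Beusekom et al.~\cite{shape} call a segment \emph{representative} if every point of $P$ is within distance $r$ of it, and they ask for the shortest one. In the older \emph{segment center problem}, the length is given and the radius is to be minimized.

Imai, Lee and Yang~\cite{imai} solved the segment center problem in $O(n^4\log n)$ time, and Agarwal et al.~\cite{agarwal} in near-quadratic time. Efrat and Sharir~\cite{efrat} obtained $O(n^{1+\varepsilon})$ time for both problems. (The conference version of their paper announced $O(n\log^4n\log\log n)$ time for the segment center.) For the shortest representative segment, the best bound we know of is $O(n\log h+h\log^3h)$, where $h$ is the number of convex hull vertices~\cite{shape}. That algorithm rotates the segment and spends $O(\log^2h)$ time on each of $O(h\log h)$ events. Its authors leave open whether the total can be lowered to $O(n\log h+h\log^2h)$, or even to $O(n\log h)$.

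We reach the stronger of these two bounds. Our algorithm is deterministic, needs no general position assumption, and takes $O(h)$ time after computing the hull (Theorem~\ref{thm:main}). If every point has its own radius, it takes $O(n\log n)$ time. The main idea is to stop maintaining the best segment of each orientation. Instead, we follow one extreme point for each end of the segment. The two points move independently, they always span a representative segment, and at some orientation they span a shortest one. Following them takes $O(h)$ events of constant amortized cost. We then use this algorithm to solve the segment center problem in $O(n\log h)$ expected time (Theorem~\ref{thm:center}). Algebraic computation trees need $\Omega(n\log n)$ time for both problems (Theorem~\ref{thm:lower}), so our first algorithm is optimal in the worst case.

\subparagraph{Related work.}
We take the rotating calipers approach~\cite{toussaint} to this problem, the two endpoint regions and their convex sequences from~\cite{shape}. We do not need the ray shooting structure of that paper, nor the bound on conjugate pairs from~\cite{efrat} on which its analysis rests. Describing transversals by envelopes of functions of the direction is classical; see for example~\cite{atallah}. Bhattacharya et al.~\cite{bhattacharya} find shortest stabbing segments for lines, segments and convex polygons in $O(n\log n)$ time.

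Wang~\cite{wang} maintains the convex hull of the points in a sliding window in constant amortized time, by splitting the window into a shrinking and a growing part. Section~\ref{sec:ds} applies this idea to regions bounded by arcs and rays. For the segment center problem we use three standard tools: randomized incremental optimization~\cite{seidel}, random halving of an implicit set of values~\cite{matousek}, and parametric sorting~\cite{cole}.

\section{Computing the Shortest Segment in Linear Time}\label{sec:algorithm}

We work on a real RAM that finds roots of polynomials of bounded degree in constant time. Any problem given by a first-order formula of constant size over the reals can then be solved in $O(1)$ time. An angle $\phi$ is represented by the vector $u_\phi=(\cos\phi,\sin\phi)$.

In this section each point $p\in P$ may have its own radius $r_p>0$. Let $D_p$ be the closed disk of radius $r_p$ around $p$. A segment, possibly of length zero, is representative if it meets every $D_p$. Define
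\[
g(\phi)=\max_{p\in P}\bigl(\ip{p}{u_\phi}-r_p\bigr),\qquad
H(\phi)=\{q:\ip{q}{u_\phi}\ge g(\phi)\}.
\]
For a closed interval $J$, let $H(J)=\bigcap_{\phi\in J}H(\phi)$. By compactness, a point is in the interior of $H(J)$ if and only if it satisfies all these inequalities strictly.

\begin{lemma}\label{lem:halfplanes}
A segment $q_1q_2$ is representative if and only if, for every $\phi$, the half-plane $H(\phi)$ contains $q_1$ or $q_2$.
\end{lemma}
\begin{proof}
The segment misses $D_p$ if and only if a line strictly separates the two. This means that for some $\phi$, both $\ip{q_1}{u_\phi}$ and $\ip{q_2}{u_\phi}$ are less than $\min_{q\in D_p}\ip{q}{u_\phi}=\ip{p}{u_\phi}-r_p$.
\end{proof}

So only $g$ matters. One period of $g$ consists of \emph{pieces}, on each of which a fixed point attains the maximum. Let $h$ be their number. For equal radii the pieces correspond to the convex hull vertices, and they are separated by the outer normals of the hull edges. The hull can be computed in $O(n\log h)$ time~\cite{chan}. For arbitrary radii, the functions of two distinct disks agree at most twice per period. Their upper envelope $g$ therefore has $h\le 2n-1$ pieces and can be computed in $O(n\log n)$ time~\cite{ds}.

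\subsection{Fixed orientation}\label{sec:fixed}

For a direction $\alpha$, we assign half of the half-planes to each endpoint. Let
\[
R(\alpha)=H\bigl([\alpha-\pi/2,\alpha+\pi/2]\bigr)=\bigcap_{p\in P}\bigl(D_p+\mathbb R_{\ge0}\,u_\alpha\bigr).
\]
The second equality holds because $D_p+\mathbb R_{\ge0}u_\alpha$ is the intersection of its supporting half-planes. We call $\alpha$ \emph{feasible} if the strip $H(\alpha-\pi/2)\cap H(\alpha+\pi/2)$ is non-empty. Note that $\alpha$ and $\alpha+\pi$ have the same strip.

\begin{lemma}\label{lem:tip}
The region $R(\alpha)$ is non-empty if and only if $\alpha$ is feasible. In that case, $\ip{\cdot}{u_\alpha}$ has a unique minimizer on $R(\alpha)$.
\end{lemma}
\begin{proof}
Let $u_\alpha$ point upward. Each set $D_p+\mathbb R_{\ge0}u_\alpha$ is the region on or above a lower half-circle, which is the graph of a continuous, strictly convex function on a closed interval. These intervals have a common point exactly when $\alpha$ is feasible. On their intersection, $R(\alpha)$ is bounded from below by the maximum of the functions, which is again continuous and strictly convex.
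\end{proof}

We call this minimizer the \emph{tip} $t(\alpha)$. The segment between $t(\alpha+\pi)$ and $t(\alpha)$ need not have direction $\alpha$. Still, these are the only segments we have to consider.

\begin{lemma}\label{lem:tips}
For every feasible $\alpha$, the segment $t(\alpha+\pi)t(\alpha)$ is representative. If the disks have no common point, then every shortest representative segment is of this form.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:halfplanes}, every segment from a point of $R(\alpha+\pi)$ to a point of $R(\alpha)$ is representative, whatever its direction. This proves the first claim.

Let $q_1q_2$ be a shortest representative segment. Since $q_1\ne q_2$, the vector $q_2-q_1$ is a positive multiple of some $u_\alpha$. For $|\phi-\alpha|\le\pi/2$ we have $\ip{q_2}{u_\phi}\ge\ip{q_1}{u_\phi}$, so Lemma~\ref{lem:halfplanes} gives $q_2\in H(\phi)$. Hence $q_2\in R(\alpha)$, and likewise $q_1\in R(\alpha+\pi)$. Now $q_1q$ is representative for every $q\in R(\alpha)$, so $q_2$ is the point of the convex set $R(\alpha)$ nearest to $q_1$. Therefore $\ip{q-q_2}{q_2-q_1}\ge0$ for all $q\in R(\alpha)$, which means that $q_2=t(\alpha)$. By symmetry, $q_1=t(\alpha+\pi)$.
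\end{proof}

To locate a tip, we group the half-planes by the pieces of $g$. Take the endpoints of the pieces, their shifts by multiples of $\pi/2$, and the multiples of $\pi/6$. Merging gives, in $O(h)$ time, one period of a strictly increasing sequence of \emph{breakpoints} $(\nu_k)_{k\in\mathbb Z}$ with
\[
\nu_{k+m}=\nu_k+\pi/2,\qquad 3\le m\le h+3 .
\]
On $N_k=[\nu_{k-1},\nu_k]$ we have $g(\phi)=\ip{p_k}{u_\phi}-r_k$ for a single point $p_k\in P$ with radius $r_k$. We call $W_k=H(N_k)$ a \emph{wedge}. Its boundary consists of the arc $\{p_k-r_ku_\phi:\phi\in N_k\}$ and two tangent rays, which lie on the lines $\partial H(\nu_{k-1})$ and $\partial H(\nu_k)$.

Write $W(a,b)=W_a\cap\dots\cap W_b$. An index range $[a,b]$ is \emph{short} if $0\le b-a\le 2m-2$. In that case $\nu_b-\nu_{a-1}<\pi$, so we can rotate the coordinates to get $[\nu_{a-1},\nu_b]\subset(0,\pi)$. We call such coordinates a \emph{frame} for the range. In a frame, $H(\phi)$ is the region on or above a line of slope $-\cot\phi$. So $W_k$ is the region on or above the graph of a differentiable convex function $f_k\colon\mathbb R\to\mathbb R$, with slopes in $[\sigma_{k-1},\sigma_k]$, where $\sigma_k=-\cot\nu_k$ increases with $k$. The next lemma plays the role of the ordering lemma for circular arcs in~\cite{shape}.

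\begin{lemma}\label{lem:order}
For $k<l$ in a short range, $f_l-f_k$ is strictly increasing and has a zero.
\end{lemma}
\begin{proof}
If $l>k+1$, then $f_l'-f_k'\ge\sigma_{l-1}-\sigma_k>0$. So let $l=k+1$ and $\nu=\nu_k$. The arcs of $W_k$ and $W_l$ touch the line $L=\partial H(\nu)$ at $z_k=p_k-r_ku_\nu$ and $z_l=p_l-r_lu_\nu$. The function $\ip{p_l-p_k}{u_\phi}-r_l+r_k$ is zero at $\nu$ and non-negative on $N_l$. Hence its derivative at $\nu$, which equals $\ip{z_l-z_k}{u_{\nu+\pi/2}}$, is non-negative. As $u_{\nu+\pi/2}$ points to the left, $z_l$ is not to the right of $z_k$.

We have $f_k'\le\sigma_k\le f_l'$ everywhere. The first inequality is strict to the left of $z_k$, and the second is strict to the right of $z_l$. Thus $f_l'>f_k'$ at all points except at most one. Finally, far to the left $f_l$ follows $L$ while $f_k$ is above $L$, and far to the right the opposite holds.
\end{proof}

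Let $v_{kl}$ be the point where $\partial W_k$ and $\partial W_l$ cross. By Lemma~\ref{lem:order}, each $f_k$ equals $\max(f_a,\dots,f_b)$ on a possibly empty interval, and in the interior of this interval it is the only maximum. If the interval has positive length, we call the corresponding part of $\partial W(a,b)$ the \emph{edge} of $k$. The \emph{convex sequence} $S(a,b)$ lists the indices that have an edge, from left to right. It is increasing, starts with $a$ and ends with $b$. Its \emph{vertices} are the points $v_{kl}$ for consecutive entries $k,l$.

Suppose that $k$ has an edge. By Lemma~\ref{lem:order}, larger indices are irrelevant to the left of that edge, and smaller indices are irrelevant to its right. This gives the following.

\begin{observation}\label{obs:split}
If $k\in S(a,b)$, then $S(a,b)$ is obtained by joining $S(a,k)$ and $S(k,b)$ at their common entry $k$.
\end{observation}

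Let $k(a)$ be the second entry of $S(a,a+2m-2)$. We say that $a$ \emph{hides} the sequence $U(a)=S(a+1,k(a))$. Removing a wedge cannot shorten the edge of another wedge, so $k(a)$ is also in $S(a+1,a+2m-2)$, and we can split both sequences there. Moreover, no vertex of $U(a)$ is to the right of $v_{a,k(a)}$, and up to that point $f_a$ is the maximum. We record both facts.

\begin{observation}\label{obs:hidden}
Replacing the first two entries of $S(a,a+2m-2)$ by $U(a)$ yields $S(a+1,a+2m-2)$. No vertex of $U(a)$ lies in $\interior W_a$.
\end{observation}

\subparagraph{Active disks.}
We now select at most nine disks that determine the tip. Let $\nu_{i-1}<\alpha\le\nu_i$, and put $a=i-m$ and $b=i+m$. Then
\[
R(\alpha)=X\cap W(a+1,b-1)\cap Z,
\]
where $X=H([\alpha-\pi/2,\nu_a])\supseteq W_a$ and $Z=H([\nu_{b-1},\alpha+\pi/2])\supseteq W_b$.

Write $U(a)=(k_0,\dots,k_d)$, and let $w_1,\dots,w_d$ be its vertices from left to right. In a frame for $[a,b-2]$, let $f$ be the function whose graph is $\partial X$, and let $F=\max(f_{a+1},\dots,f_{b-2})$. The slopes of $f$ are at most $\sigma_a$ and those of $F$ are at least $\sigma_a$, so $F-f$ is non-decreasing. The $w_j$ lie on the graph of $F$. Those outside $\interior X$ therefore form a prefix $w_1,\dots,w_s$, with $0\le s\le d$. We call $k_s$ the \emph{neighbor} of $X$.

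Reflecting the plane reverses the order of the indices and exchanges the roles of $X$ and $Z$. This defines the neighbor of $Z$: it is taken from $S(k',b-1)$, where $k'$ is the second last entry of $S(a+2,b)$.

Finally, the \emph{flanks} of $i$ are the largest entry of $S(a+1,b-1)$ below $i$ and the smallest entry above $i$. They exist because $a+1<i<b-1$. The \emph{active} indices at $\alpha$ are $a$, $a+1$, $i$, $b-1$, $b$, the two neighbors and the two flanks. The active disks are the disks $D_{p_k}$ with $k$ active.

\begin{lemma}\label{lem:active}
Direction $\alpha$ is feasible for $P$ if and only if it is feasible for the disks that are active at $\alpha$. In that case, both instances have the same tip at $\alpha$.
\end{lemma}
\begin{proof}
Let $R'\supseteq R(\alpha)$ be the region defined by the active disks alone. It is contained in $X$, in $Z$, and in $W_k$ for every active $k$ with $a<k<b$. Since $X\cap Z$ lies in the strip of $\alpha$, the first claim follows from Lemma~\ref{lem:tip}. For the second claim, it suffices to show that $t=t(\alpha)$ minimizes $\ip{\cdot}{u_\alpha}$ over some superset of $R'$.

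First suppose that $t\in\partial X$. We use $f$, $F$ and $k=k_s$ as above. Let the edge of $k$ in $S(a+1,b-2)$ extend from $x$-coordinate $x_1\ge-\infty$ to $x_2\le\infty$. We claim that
\[
F(x)\le f(x)\ \text{ for }x\le x_1,\qquad F(x)>f(x)\ \text{ for }x\ge x_2 .
\]
As $F-f$ is non-decreasing, we only need to check this at $x_1$ and $x_2$, when they are finite. At $x_1$ it holds because $w_s\notin\interior X$. At $x_2$ it holds for $s<d$ because $w_{s+1}\in\interior X$. For $s=d$ we have $k=k(a)$. By Observation~\ref{obs:hidden}, the edge of $k$ in $S(a,b-2)$ also ends at $x_2$. That edge has positive length, so Lemma~\ref{lem:order} gives $F(x_2)=f_k(x_2)>f_a(x_2)\ge f(x_2)$.

The claim shows that $\max(f,F)=\max(f,f_k)$ for $x<x_2$. It also shows that $t$ has $x$-coordinate less than $x_2$, since $t$ is on the graph of $f$ and not below the graph of $F$. Near $t$, the region $R(\alpha)$ thus coincides with the convex set $X\cap W_k\cap W_{b-1}\cap Z\supseteq R'$. So $t$ is a local, and hence a global, minimizer on this set. The case $t\in\partial Z$ is symmetric.

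Otherwise $t$ is interior to $X$ and $Z$, so it is a minimizer on $W(a+1,b-1)$. Take a frame for $[a+1,b-1]$, and let $\sigma=-\cot\alpha\in[\sigma_{i-1},\sigma_i]$. The objective is then a positive multiple of $y-\sigma x$. Let $k<i<l$ be the flanks. Between the right end of the edge of $k$ and the left end of the edge of $l$, the sets $W(a+1,b-1)$ and $W_k\cap W_i\cap W_l\supseteq R'$ coincide. No point of $W_k$ further to the left is better than the first of these two ends, because $f_k(x)-\sigma x$ is non-increasing. Likewise, no point of $W_l$ further to the right is better than the second. So $t$ is a minimizer on $W_k\cap W_i\cap W_l$.
\end{proof}

\subsection{Rotation}\label{sec:rotation}

We now let $\alpha$ make a full turn. By Lemma~\ref{lem:active}, it is enough to keep track of the active indices. By definition, they change only at three types of \emph{events}:
\begin{enumerate}
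\item $\alpha$ passes a breakpoint;
\item a hidden vertex enters the interior of $X$;
\item a hidden vertex of the reflected instance leaves the interior of $Z$.
\end{enumerate}
We will list all events in linear time. What remains between two events is a problem of constant size, and we obtain our main result.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
Let $P$ be a set of $n$ points with $h$ convex hull vertices, and let $r>0$. We can find a shortest representative segment, or report that none exists, in $O(n\log h)$ time, and in $O(h)$ time if the hull vertices are given in order. If each point has its own positive radius, $O(n\log n)$ time suffices.
\end{restatable}

\subparagraph{(1) $\alpha$ passes a breakpoint.}
This happens $4m$ times. The indices $a$, $i$ and $b$ increase by one, and we need the new flanks and the new hidden sequences.

\begin{restatable}{lemma}{eventOne}\label{lem:event1}
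Over a full turn, the hidden sequences have total size $O(h)$. They can be computed, together with all flanks, in $O(h)$ time.
\end{restatable}

The proof is given in Section~\ref{sec:maintain}.

\subparagraph{(2) and (3) A hidden vertex enters $X$ or leaves $Z$.}
Between two breakpoints, $X$ grows and $Z$ shrinks. Each neighbor therefore moves through its hidden sequence in one direction.

\begin{lemma}\label{lem:event2}
Over a full turn there are $O(h)$ events of types 2 and 3. We can list them in order, with the neighbors at and between the events, in $O(h)$ time.
\end{lemma}
\begin{proof}
For a vertex $w_j$ of $U(a)$, let
\[
\beta_j=\max\{\phi\in N_a:\ip{w_j}{u_\phi}\le g(\phi)\}.
\]
This angle exists by Observation~\ref{obs:hidden} and takes $O(1)$ time to compute. We have $w_j\notin\interior X$ exactly when $\alpha\le\beta_j+\pi/2$, so $w_j$ causes one event, at $\beta_j+\pi/2$. The vertices outside $\interior X$ always form a prefix, so $\beta_1\ge\dots\ge\beta_d$. Reading $U(a)$ backwards thus gives the events and the neighbors in order. Lemma~\ref{lem:event1} bounds the total time. We treat type 3 in the reflected instance and merge the two lists.
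\end{proof}

\subsection{Maintaining the convex sequence}\label{sec:maintain}

By periodicity, we only need to consider $1\le a\le4m$. We store a convex sequence as a doubly linked list and slide its index range forward.

Extending a short range $[a,b]$ to a short range $[a,b+1]$ is easy. By Lemma~\ref{lem:order}, $f_{b+1}$ exceeds $\max(f_a,\dots,f_b)$ exactly to the right of some point. So, while the list has a vertex and its last vertex is outside $\interior W_{b+1}$, we remove the last entry. Then we add $b+1$. This \emph{append} operation takes constant time, plus constant time per removed entry. Prepending is symmetric.

Dropping the first index $a$ requires $U(a)$. For this we use a data structure that is described in Section~\ref{sec:ds}.

\begin{restatable}{lemma}{queryLemma}\label{lem:query}
In $O(m)$ time we can compute $O(m)$ pairs of indices, called \emph{links}, such that the following holds for $1\le a\le4m$. All pairs of consecutive entries of $U(a)$, except at most one, are links. Given $a$ and $k(a)$, we can report $U(a)$ in $O(|U(a)|)$ time.
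\end{restatable}

The next lemma shows that a vertex is hidden only once.

\begin{lemma}\label{lem:once}
Two indices $k<l$ are consecutive in $U(a)$ for at most one $a$.
\end{lemma}
\begin{proof}
Suppose that they are consecutive in both $U(a)$ and $U(a')$, where $a<a'$. Then $a+1\le a'<k$, so $f_k\ge f_{a'}$ along the edge of $k$ in $U(a)$. This edge has positive length and its right end is $v_{kl}$. By Lemma~\ref{lem:order}, the inequality is strict there. Hence $v_{kl}\in\interior W_{a'}$, contradicting Observation~\ref{obs:hidden} for $a'$.
\end{proof}

\eventOne*
\begin{proof}
By Lemmata~\ref{lem:query} and~\ref{lem:once}, we have $\sum_{a=1}^{4m}|U(a)|=O(m)$.

We build $S(1,2m-1)$ by appending. For $a=1,\dots,4m$, the list holds $S(a,a+2m-2)$ when step $a$ begins. We read off $k(a)$, report $U(a)$, substitute it for the first two entries, and append $a+2m-1$. In total $O(m)$ entries are inserted, so $O(m)$ entries are removed, and all steps together take $O(m)$ time.

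After step $a$, the list is the sequence that defines the flanks of $i=a+m$. We keep a pointer to its first entry that is at least $i$. Incrementing $i$ moves this pointer by at most one position. A substitution can only move it into $U(a)$, which we have time to scan, and an append can only move it to the new entry. Both flanks are within one position of the pointer.
\end{proof}

We can now combine these results to prove Theorem~\ref{thm:main}.

\mainTheorem*
\begin{proof}
We compute $g$ within the stated bounds, and show that the rest takes $O(h)$ time.

By Lemma~\ref{lem:halfplanes} with $q_1=q_2$, the common intersection of the disks is the intersection of the four convex regions $W(jm+1,jm+m)$, for $0\le j\le3$. We build their boundaries by appending, and intersect them in $O(h)$ time by merging their upper and lower chains from left to right. If we find a common point, we return it.

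Otherwise we list all events, using Lemmata~\ref{lem:event1} and~\ref{lem:event2}, and merge the events of $\alpha$ with those of $\alpha+\pi$. This divides a half turn into $O(h)$ \emph{cells}: the event directions themselves and the open intervals between them. Within a cell, the disks active at $\alpha$ and at $\alpha+\pi$ are fixed. By Lemma~\ref{lem:active}, feasibility and both tips are then described by a formula of constant size. In $O(1)$ time we decide whether $|t(\alpha)-t(\alpha+\pi)|$ attains a minimum over the feasible directions of the cell, and if so, we record the corresponding segment. We return the shortest recorded segment, if there is one.

By Lemma~\ref{lem:tips}, every recorded segment is representative. If a representative segment exists, then by compactness a shortest one exists. By Lemma~\ref{lem:tips} it joins the two tips of some direction, and the cell of that direction records a segment of the same length.
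\end{proof}

\subsection{Data structure and queries}\label{sec:ds}

As in~\cite{wang}, we cut a range into two parts and store how the convex sequence of each part grows away from the cut.

For each $c\in\{m,2m,\dots,5m\}$ we make two scans. The first starts from $S(c,c)$ and prepends indices. For $c-m<j<c$, it stores a \emph{forward link} from $j$ to the second entry of $S(j,c)$. The second starts from $S(c+1,c+1)$ and appends indices. For $c+1<j\le c+2m-2$, it stores a \emph{backward link} from $j$ to the second last entry of $S(c+1,j)$. By Observation~\ref{obs:split}, following the forward links of $c$ from $j$ lists $S(j,c)$ from the left, and following the backward links of $c$ from $j$ lists $S(c+1,j)$ from the right.

\queryLemma*
\begin{proof}
The ten scans take $O(m)$ time. For a query, let $k=k(a)$, and let $c$ be the multiple of $m$ with $a<c\le a+m$.

Suppose that $k\le c$. Since $k$ has an edge in $S(a,a+2m-2)$, it also has one in $S(a+1,c)$. So $U(a)$ is a prefix of $S(a+1,c)$, and we follow forward links from $a+1$ to $k$.

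Now suppose that $k>c$. Let $F=\max(f_{a+1},\dots,f_c)$ and $G=\max(f_{c+1},\dots,f_k)$. By Lemma~\ref{lem:order}, $G-F$ is strictly increasing and changes sign, so the two graphs meet in a single point $z$. Then $U(a)$ consists of the entries of $S(a+1,c)$ whose edges start strictly left of $z$, followed by the entries of $S(c+1,k)$ whose edges end strictly right of $z$. Only the pair at $z$ can fail to be a link.

To find $z$, we try $s=1,2,4,\dots$ in turn. We follow links to obtain the first $s$ edges of $F$ and the last $s$ edges of $G$, or all edges if there are fewer. Merging them by $x$-coordinate tells us in $O(s)$ time whether they meet. If they do, they meet in $z$, and this happens at the latest when $s\ge|U(a)|$. The total time is therefore $O(|U(a)|)$.
\end{proof}

\section{Representative Segments of a Given Length}\label{sec:center}

We turn to the segment center problem. All points now have the same radius $r$, which is a variable. Given a length $\lambda$, we look for the smallest radius $r^*$ that admits a representative segment of length $\lambda$. Collinear inputs are trivial, so we assume that $h\ge3$, and thus $r^*>0$.

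A representative segment remains representative when it is extended. Given the hull, Theorem~\ref{thm:main} therefore decides in $O(h)$ time whether $r\ge r^*$. We call this a \emph{test}. A \emph{bracket} is an open interval $(r^-,r^+)$ with $r^-<r^*\le r^+$. Initially $r^-=0$, and $r^+$ is the radius of the smallest enclosing circle, which takes $O(h)$ time to find~\cite{megiddo}. For radii in the bracket, the disks then have no common point.

\subparagraph{Algorithm.}
The breakpoints $\nu_k$ and the points $p_k$ do not depend on $r$. We first shrink the bracket until the convex sequences do not depend on $r$ either. We then shrink it until the order of the events is fixed. After that, every cell can be optimized on its own. The first step relies on the fact that a convex sequence only gains entries as $r$ grows.

\begin{lemma}\label{lem:threshold}
Let $[a,b]$ be short and $a<k<b$. There is a \emph{threshold} $\rho\ge0$ such that $k\in S(a,b)$ if and only if $r>\rho$. It can be computed in $O(h)$ expected time.
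\end{lemma}
\begin{proof}
Index $k$ has an edge if and only if some point of $\partial W_k$ is interior to all other wedges of the range. The two rays of $\partial W_k$ lie on $\partial H(\nu_{k-1})$ and $\partial H(\nu_k)$, so they miss $\interior W_{k-1}$ and $\interior W_{k+1}$, respectively. This leaves the points $p_k-ru_\phi$ with $\phi\in\interior N_k$. Such a point lies in $\interior W_l$ if and only if $\ip{p_k-ru_\phi}{u_\psi}>\ip{p_l}{u_\psi}-r$ for all $\psi\in N_l$, that is,
\[
r>\rho_l(\phi):=\max_{\psi\in N_l}\frac{\ip{p_l-p_k}{u_\psi}}{1-\cos(\phi-\psi)} .
\]
The numerator is non-negative, since $p_l$ is extreme in direction $u_\psi$. The first claim thus holds with $\rho=\inf_\phi\max_{l\ne k}\rho_l(\phi)$.

If $p_l=p_k$, then $\rho_l=0$ and we discard $l$. If nothing remains, then $\rho=0$. Each remaining $\rho_l$ is positive, continuous and of constant description size. As $0<|\phi-\psi|<\pi$, it is strictly decreasing for $l<k$ and strictly increasing for $l>k$. We extend it to the ends of $N_k$ by its limits, allowing $\infty$. The maximum of any non-empty set of these functions then has a unique minimizer on $N_k$. We call the minimum the \emph{value} of the set. Sublevel sets are intervals, so by Helly's theorem on the line, the value of a set is the largest value of a subset of at most two functions.

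Following Seidel~\cite{seidel}, we insert the functions in random order and maintain the value and the minimizer. If the $j$th function does not exceed the current value at the current minimizer, nothing changes. Otherwise the value increases, by uniqueness of the minimizer. We then find the new value and minimizer in $O(j)$ time, by trying all subsets of size at most two that contain the new function. Among the first $j$ functions, at most two lower the value when removed. So this case has probability at most $2/j$, and the expected time per insertion is constant.
\end{proof}

We call the ranges $[a,a+2m-2]$ and $[a+1,a+2m-2]$, for $1\le a\le4m$, \emph{windows}. The algorithm of Lemma~\ref{lem:event1} passes through the convex sequences of all windows. By periodicity, these sequences determine all flanks and all hidden sequences, including those of the reflected instance.

\begin{lemma}\label{lem:windows}
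In $O(h\log h)$ expected time, we can find a bracket on which the convex sequence of every window is constant.
\end{lemma}
\begin{proof}
There are $O(h^2)$ pairs of a window and an inner index of that window. Call a pair \emph{undecided} if its threshold lies in the current bracket. We are done when no pair is undecided.

We run the algorithm of Lemma~\ref{lem:event1} twice: for radius $r^+$, and for a radius infinitesimally larger than $r^-$. The second run also takes $O(h)$ time. Indeed, each comparison involves $O(1)$ wedges, so its outcome for all radii just above $r^-$ can be found in $O(1)$ time. By Lemma~\ref{lem:threshold}, the sequence of a window in the second run is a subsequence of its sequence in the first run, and the difference consists exactly of the undecided indices. By recording the list lengths, we thus count the undecided pairs of every window.

We choose a window with probability proportional to its count, repeat both runs up to that window, and choose a random index from the difference of the two lists. This gives a uniformly random undecided pair in $O(h)$ time. We compute its threshold, test it, and make it the appropriate endpoint of the bracket.

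With probability at least $1/2$, the chosen pair is in the middle half of the undecided pairs, ordered by threshold. In that case at least a quarter of them become decided. So the expected number of rounds is $O(\log h)$, and each takes $O(h)$ expected time.
\end{proof}

For the second step we use Cole's parametric sorting~\cite{cole}, in the following form. Suppose that $N$ real values depend on $r$, and that the outcome of comparing any two of them changes at $O(1)$ radii, computable in $O(1)$ time. Then $O(\log N)$ tests and $O(N\log N)$ additional time suffice to shrink a bracket to one on which their sorted order, including ties, is constant.

\begin{theorem}\label{thm:center}
The segment center problem for $n$ points with $h$ convex hull vertices can be solved in $O(n\log h)$ expected time. The output is always correct.
\end{theorem}
\begin{proof}
We compute the hull and apply Lemma~\ref{lem:windows}. Throughout the resulting bracket, the algorithm of Theorem~\ref{thm:main} generates the same $O(h)$ events. Each is defined by at most three wedges, so its direction is a semi-algebraic function of $r$ of constant complexity. Parametric sorting fixes the order of the merged event list in $O(h\log h)$ time.

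Now every cell has fixed delimiting events and fixed active disks. For each cell, consider the radii in the bracket for which the cell contains a feasible $\alpha$ with $|t(\alpha)-t(\alpha+\pi)|\le\lambda$. By Lemma~\ref{lem:active}, this set has a description of constant size, so we find its infimum in $O(1)$ time. By Lemma~\ref{lem:tips}, the union of these sets is $[r^*,r^+)$. Hence $r^*$ is the smallest infimum, or $r^+$ if all sets are empty. Finally, we apply Theorem~\ref{thm:main} with radius $r^*$ and extend the resulting segment to length $\lambda$.
\end{proof}

\subparagraph{Lower bound.}
Deciding whether a representative segment exists amounts to comparing the width of $P$ with $2r$. The uniform gap argument of Lee and Wu~\cite{leewu} adapts to show that the logarithmic factor is needed even when existence is guaranteed.

\begin{theorem}\label{thm:lower}
In the algebraic computation tree model, computing the length of a shortest representative segment takes $\Omega(n\log n)$ time in the worst case, even if such a segment is known to exist. The same holds for computing $r^*$.
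\end{theorem}
\begin{proof}
Let $n=2k\ge6$, $\delta=\sin(\pi/n)$, $r=\cos(\pi/n)$ and $\lambda=2\delta$. For points $z_1,\dots,z_k$ on the unit circle, let $P=\{\pm z_1,\dots,\pm z_k\}$, and let $2\gamma\le\pi$ be the largest angular gap in $P$. Then $\gamma\ge\pi/n$, with equality exactly when $P$ is a regular $n$-gon.

Rotate $P$ so that this gap is centered on the $y$-axis. Every point $(x,y)\in P$ then has $|x|\ge\sin\gamma\ge\delta$. Its squared distance to the nearer of $(\pm\delta,0)$ is $1+\delta^2-2\delta|x|\le r^2$. So a representative segment of length $\lambda$ exists. If $P$ is not regular, the inequality is strict, so we can decrease the length, and we can also decrease the radius.

If $P$ is regular, its width is $2r$, so the radius cannot be decreased. A representative segment must then lie midway between two opposite sides and contain their projection, which has length $\lambda$. So the length cannot be decreased either.

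Solving either problem therefore decides whether $P$ is regular. For fixed $z_1$, the regular inputs form a finite set of at least $(k-1)!$ points. By Ben-Or's theorem~\cite{benor}, deciding membership in a subset of $\mathbb R^d$ with $N$ components requires depth $\Omega(\log N)-O(d)$. Here this is $\Omega(n\log n)$.
\end{proof}

\section{Conclusion}

A shortest representative segment can be found in linear time from the convex hull, and hence in $O(n\log h)$ time overall. This answers the question of van Beusekom et al.~\cite{shape}. The method extends to disks of different radii, and it solves the segment center problem in $O(n\log h)$ expected time.

Some questions remain. Our lower bound uses inputs with $h=n$, so it does not show that $\Omega(n\log h)$ time is needed for every $h$. For the segment center problem, randomization enters only through Lemmata~\ref{lem:threshold} and~\ref{lem:windows}, and a deterministic way to fix the convex sequences would remove it. We also do not know whether that problem can be solved in $O(h)$ time when the hull is given.

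\end{document}
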